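\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}

\newcommand{\go}{{G^{(0)}}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\id}{id}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

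\title[A Galois correspondence without freeness]{A Galois correspondence without freeness for nuclear Cartan embeddings and crossed products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a separable nuclear $C^*$-algebra, and suppose that either $B$ is a Cartan subalgebra of $A$, or $A=B\rtimes_r\Gamma$ for a countable group $\Gamma$. We classify all $C^*$-algebras between $B$ and $A$, and all closed $B$-bimodules in $A$, with no assumption of freeness, outerness or simplicity. The twisted group algebras of the stabilizers of the irreducible representations of $B$ fit together into a $C^*$-category, and we show that the intermediate $C^*$-algebras correspond bijectively to its wide open subcategories. The main step is a formula for the distance to an arbitrary closed $B$-bimodule in terms of pure states of $B$. As an application, an intermediate $C^*$-algebra is nuclear if and only if its isotropy algebras are nuclear.
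\end{abstract}

\subjclass[2020]{46L05, 46L55, 22A22}
\keywords{Intermediate subalgebra, Cartan subalgebra, crossed product, Galois correspondence, bimodule}

\maketitle

\section{Introduction}

In \cite{BCF}, Brown, Clark and Fuller ask how many of the subalgebras lying over a Cartan subalgebra can be seen in the underlying groupoid. If $B=C_0(\go)$ is Cartan in $A=C^*_r(G;\Sigma)$, the wide open subgroupoids of $G$ account for exactly those intermediate $C^*$-algebras in which $B$ is still Cartan \cite[Theorem~3.3]{BEFPR}. When $G$ is amenable and principal there are no others \cite[Theorem~4.5]{BEFPR}. The conclusion of \cite[Section~10]{BCF} is that this hardly ever persists in the presence of isotropy. For amenable untwisted $G$, it persists only if each unit with nontrivial isotropy is fixed by $G$ and has an isotropy group of order two. Even the standard Cartan subalgebra of $\mathcal O_2$ is excluded. This leaves the classification problem raised in \cite{BEFPR}.

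\begin{ques}\label{ques}
What are \emph{all} the intermediate subalgebras, and what takes the place of the subgroupoids?
\end{ques}

We answer Question~\ref{ques} for all separable nuclear Cartan pairs. The same answer holds for all separable nuclear crossed products $B\subseteq B\rtimes_r\Gamma$, where $B$ need not be commutative or simple and the action need not be outer.

To describe it, identify the pure states of $B$ with the minimal projections of $B^{**}$. The spaces $pAq\subseteq A^{**}$, for $p$ and $q$ minimal, are the morphism spaces of a $C^*$-category. They are easy to compute: $pAp$ is the twisted group algebra of a stabilizer, and $pAq$ is either zero or a translate of it. Call a family of closed subspaces $M_{p,q}\subseteq pAq$ \emph{open} if $(p,q)\mapsto\dist(paq,M_{p,q})$ is upper semicontinuous for each $a\in A$. In Theorem~\ref{galois} we show that
\[
C\mapsto (pCq)_{p,q}
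\]
is a lattice isomorphism from the intermediate $C^*$-algebras onto the wide open $C^*$-subcategories. The same theorem classifies the closed $B$-bimodules, and hence also the non-selfadjoint intermediate algebras. For a principal groupoid every $pAq$ has dimension at most one, and we get back the wide open subgroupoids.

Behind this is Theorem~\ref{distance}, which says that for every closed $B$-bimodule $M\subseteq A$,
\begin{equation}\label{introdist}
\dist(a,M)=\sup_f\,\dist(faf,fMf)\qquad(a\in A),
\end{equation}
where $f$ runs over the finite sums of orthogonal minimal projections of $B^{**}$. This holds for a larger class of inclusions, in which $A$ need not be nuclear and there need not be a conditional expectation. We use \eqref{introdist} in Theorem~\ref{nuclear} to show that an intermediate $C^*$-algebra $C$ is nuclear if and only if every $pCp$ is. Consequently, all intermediate $C^*$-algebras of a nuclear Cartan pair are nuclear exactly when the twisted isotropy algebras are of type~I (Corollary~\ref{typeI}).

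Galois correspondences for $C^*$-algebras have a long history. Muhly and Solel \cite{MS} described the bimodules for amenable principal groupoids. Izumi \cite{Iz} and Cameron and Smith \cite{CS} treated outer actions on simple algebras, and Kwa\'sniewski and Meyer \cite{KM} recently treated $C^*$-irreducible regular inclusions. Kennedy and Ursu \cite{KU} determined, for groups with the approximation property, when all intermediate algebras of a crossed product come from partial subactions. These results, like those of \cite{BEFPR,BCF}, concern freeness conditions under which every intermediate algebra is spanned by normalizers. At the other extreme are the tensor splitting theorems of Zacharias \cite{Za} and Zsid\'o \cite{Zs}, where the action is trivial and $B$ is simple. We know of no earlier classification for general actions. Several of the results just cited allow non-nuclear algebras, and we do not recover those cases.

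For commutative $B$, the spaces $pAq$ are the isotropy modules of Exel and Pitts \cite{EP}. That \emph{ideals} are determined by isotropy is a form of the Effros--Hahn conjecture \cite{GR,IW}; see also \cite{CN}. Formula \eqref{introdist} extends this from ideals to bimodules, in the spirit of Machado's theorem for modules of functions \cite{Ma}. The usual arguments do not apply to bimodules, because these need not be invariant under Fourier multipliers or under conjugation by normalizers. Instead we adjoin to $A$ two projections that commute with $B$ and encode a functional annihilating $M$. The larger algebra is still regular over $B$, and \eqref{introdist} becomes a statement about its ideals.

Section~\ref{prelim} contains preliminaries. In Section~\ref{regular} we introduce amenably regular inclusions and compute the two main examples. In Section~\ref{atomic} we show that the pure states of $B$ detect every ideal of such an inclusion, and in Section~\ref{bimodules} we deduce \eqref{introdist}. The Galois correspondence is proved in Section~\ref{SGC}, and Section~\ref{SN} treats nuclearity.

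\section{Preliminaries}\label{prelim}

An \emph{inclusion} $B\subseteq A$ consists of separable $C^*$-algebras such that $B$ contains an approximate unit for $A$. We view $B^{**}$ as a unital subalgebra of $A^{**}$. Representations are nondegenerate, $\otimes$ is the minimal tensor product and $\odot$ is the algebraic one.

We use the following standard facts \cite{BO,EL}. A $C^*$-algebra is nuclear if and only if its bidual is injective, if and only if its bidual is semidiscrete. If a semidiscrete von Neumann algebra $N\subseteq\BB(H)$ commutes with a $C^*$-algebra $E\subseteq \BB(H)$, then multiplication is continuous on $N\otimes E$. If $N$ is also a factor, then $C^*(N,N')\cong N\otimes N'$.

\subsection{Minimal projections}
Let $\cP$ be the set of minimal projections of $B^{**}$. The formula $pbp=\varphi_p(b)p$ identifies $\cP$ with the pure state space of $B$, and we give $\cP$ the weak* topology of that space. Let $\cF$ be the directed set of finite sums of orthogonal elements of $\cP$, and let $z=\sup\cF$. Then $z=\sum_{x\in\widehat B}z_x$, where $z_x$ is central in $B^{**}$ and $z_xB^{**}=\BB(H_x)$. By Kadison's transitivity theorem, for $f\in\cF$ and $y\in B^{**}$ there is $b\in B$ with $bf=yf$ and $\|b\|\le2\|y\|$.

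\begin{lem}\label{peak}
For each $p\in\cP$ there is a positive contraction $h_p\in B$ with $h_p^n\downarrow p$. The sets $\{p':\varphi_{p'}(h_p)>1-\eps\}$ form a neighborhood base at $p$. Moreover
\begin{equation}\label{peaknorm}
\|paq\|=\lim_n\|h_p^nah_q^n\|\qquad(a\in A,\ p,q\in\cP),
\end{equation}
and $pMq$ is closed for every closed $B$-bimodule $M\subseteq A$.
\end{lem}

\begin{proof}
By \cite[Proposition~2.2]{AAP} there are positive contractions $e_n\in B$ with $\varphi_p(e_n)=1$ and $\|e_nbe_n-\varphi_p(b)e_n^2\|\to0$ for all $b\in B$. Put $h_p=\sum_{n\geq1}2^{-n}e_n$. Then $\varphi_p$ is the only positive contractive functional with value $1$ at $h_p$. This gives the first claim and, by weak* compactness, the second.

The inequality $\le$ in \eqref{peaknorm} is clear. For the other, choose $\omega_n$ in the unit ball of $A^*$ with $\omega_n(h_p^nah_q^n)=\|h_p^nah_q^n\|$, and let $\omega$ be a cluster point of the functionals $\omega_n(h_p^n\cdot h_q^n)$. Since $\|h^{n+1}-h^n\|\to0$ for a positive contraction $h$, we have $\omega=\omega(h_p\cdot h_q)$. Hence $\omega=\omega(p\cdot q)$, and the limit in \eqref{peaknorm} equals $\omega(paq)\le\|paq\|$.

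Finally, \eqref{peaknorm} shows that $m\mapsto pmq$ is a metric quotient map of $M$ onto $pMq$, so $pMq$ is complete.
\end{proof}

\subsection{Fields}

\begin{defn}\label{field}
A \emph{field} is a family of closed subspaces $M_{p,q}\subseteq pAq$, indexed by $p,q\in\cP$, such that
\[
(p'Bp)\,M_{p,q}\,(qBq')\subseteq M_{p',q'}\qquad(p,q,p',q'\in\cP).
\]
It is \emph{open} if $(p,q)\mapsto\dist(paq,M_{p,q})$ is upper semicontinuous on $\cP\times\cP$ for every $a\in A$. It is a \emph{wide $C^*$-subcategory} if $M_{p,q}M_{q,q'}\subseteq M_{p,q'}$, $M_{p,q}^*=M_{q,p}$ and $p\in M_{p,p}$ for all $p,q,q'$.
\end{defn}

The space $p'Bp=p'B^{**}p$ is one-dimensional if $p$ and $p'$ lie under the same $z_x$, and is zero otherwise. So a field is just a choice of one subspace for each pair of points of $\widehat B$.

For $f,f'\in\cF$ let $M_{f,f'}$ be the span of the $M_{p,q}$ with $p\le f$ and $q\le f'$. If $f=\sum p_i$ and $f'=\sum q_j$, then $M_{f,f'}=\bigoplus M_{p_i,q_j}$. Also $f_1B^{**}M_{f,f'}B^{**}f_2\subseteq M_{f_1,f_2}$ for $f_1,f_2\in\cF$. A field gives two contractive seminorms $d_0\le d$ on $A$:
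\[
d_0(a)=\sup_{p,q\in\cP}\dist(paq,M_{p,q}),\qquad d(a)=\sup_{f\in\cF}\dist(faf,M_{f,f}).
\]

\begin{lem}\label{open}
\begin{enumerate}
\item If $M\subseteq A$ is a closed $B$-bimodule, then $M_{p,q}=pMq$ defines an open field, and $M_{f,f'}=fMf'$.
\item For any open field, $paq\in M_{p,q}$ implies $d_0(h_p^nah_q^n)\to0$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), everything but openness follows from transitivity and Lemma~\ref{peak}. If $\dist(paq,pMq)<\eps$, choose $m\in M$ and $n$ with $\|h_p^n(a-m)h_q^n\|<\eps$. As $p'\to p$ we have $\|p'-p'h_p^n\|^2=\varphi_{p'}((1-h_p^n)^2)\to0$, and likewise for $q$. So $\|p'(a-m)q'\|<\eps$ for $(p',q')$ near $(p,q)$.

For (2), fix $\eps>0$. Given $p',q'\in\cP$, put $\lambda=\|p'h_p^n\|$ and $\mu=\|h_q^nq'\|$. If $\lambda<\eps$ or $\mu<\eps$, then $\|p'h_p^nah_q^nq'\|\le\eps\|a\|$. Otherwise $p'h_p^n=\lambda v$ and $h_q^nq'=\mu w$ for partial isometries $v\in p'Bp''$ and $w\in q''Bq'$ with $p'',q''\in\cP$. Then
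\[
\dist(p'h_p^nah_q^nq',M_{p',q'})\le\dist(p''aq'',M_{p'',q''}).
\]
Now $1-\varphi_{p''}(h_p)=\lambda^{-2}\varphi_{p'}(h_p^{2n}(1-h_p))\le1/(\eps^2n)$, and similarly for $q''$. By Lemma~\ref{peak} and openness, the right-hand side above is less than $\eps$ for large $n$, uniformly in $p'$ and $q'$.
\end{proof}

\section{Amenably regular inclusions}\label{regular}

Write $Z$ for the center of $B^{**}$, and put $\cN=B'\cap A^{**}$.

\begin{defn}
A \emph{normalizing semigroup} for $B\subseteq A$ is a set $S\subseteq A^{**}$ of partial isometries, containing $1$ and closed under products and adjoints, such that
\begin{enumerate}
\item $v^*v\in Z$ and $vB^{**}v^*\subseteq B^{**}$ for all $v\in S$;
\item $A$ is contained in the norm closed span of $B^{**}\cN S$.
\end{enumerate}
\end{defn}

For $v\in S$, $x\in B^{**}$ and $y\in\cN$ we have $xvyv^*=v(v^*xv)yv^*=vyv^*x$, so $v\cN v^*\subseteq\cN$. Also $vx=(vxv^*)v$ and $vy=(vyv^*)v$. Hence the span of $B^{**}\cN S$ is a $*$-algebra.

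\begin{lem}\label{products}
Suppose $B\subseteq A$ has a normalizing semigroup. Then $z$ is central in $A^{**}$, and $\lim_{f\in\cF}\|(1-f)aq\|=0$ for $a\in A$ and $q\in\cP$. If a closed $B$-bimodule $C\subseteq A$ is a subalgebra, then $(pCq)(qCq')\subseteq pCq'$.
\end{lem}

\begin{proof}
For $v\in S$ and $q\in\cP$ we have $vqv^*\in\cP\cup\{0\}$. So $vz=zvz$, and the same for $v^*$ gives $vz=zv$. Thus $z$ commutes with $A$. For $x\in B^{**}$ and $y\in\cN$, the left support of $xyvq=x(vqv^*)yv$ lies under an element of $\cF$, which gives the limit.

Let $c,c'\in C$. For $f\geq q$ in $\cF$ choose $b_f\in B$ with $b_ff=q$ and $\|b_f\|\le2$. Then $pcb_fc'q'\to pcqc'q'$ in norm, and $pCq'$ is closed.
\end{proof}

In particular, $fCf$ is a $C^*$-algebra with unit $f$ whenever $C$ is an intermediate $C^*$-algebra and $f\in\cF$.

Let $e\in Z$ be a projection. We say that $v,w\in S$ \emph{agree on $e$} if $e\le vv^*ww^*$ and $ev=xyw$ for unitaries $x\in eB^{**}$ and $y\in e\cN$. This is an equivalence relation on $\{v:e\le vv^*\}$. Agreement passes to subprojections and to orthogonal sums, so there is a largest projection $e(v,w)\in Z$ on which $v$ and $w$ agree. From the definition,
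\begin{equation}\label{equivariance}
u\,e(v,w)\,u^*=e(uv,uw)\qquad(u,v,w\in S).
\end{equation}
The next lemma identifies $e(u,1)$ with the inner part in Kallman's decomposition \cite{Kal}.

\begin{lem}\label{kallman}
If $u\in S$, $c\in B^{**}$ and $cx=uxu^*c$ for all $x\in B^{**}$, then $c=e(u,1)c$.
\end{lem}

\begin{proof}
We have $c=uu^*c$ and $xc^*=c^*uxu^*$, so $c^*c$ and $cc^*$ are central. The polar part $w$ of $c$ therefore satisfies $w^*w=ww^*=e$ for a central projection $e\le uu^*$, and $wx=uxu^*w$. It follows that $y=w^*u$ lies in $\cN$. The projections $yy^*=e$ and $y^*y=u^*eu$ are central in $\cN$ and equivalent, hence equal. Since $eu=wy$, we get $e\le e(u,1)$.
\end{proof}

A \emph{weight} is a finite family $\xi=(\xi_i,v_i)$ with $v_i\in S$ and $\xi_i\in Z_+v_iv_i^*$. For $u\in S$ put
\[
\kappa_\xi(u)=\sum_{i,j}\xi_i\,e(v_i,uv_j)\,u\xi_ju^*\in Z.
\]
The following definition is modeled on the amenable actions of Anantharaman-Delaroche \cite{AD}. The difference is that we work modulo inner automorphisms of $B^{**}$.

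\begin{defn}\label{amenable}
An inclusion $B\subseteq A$ is \emph{amenably regular} if $B$ is nuclear and there are a normalizing semigroup $S$ and a net of weights $\xi$ such that $\kappa_\xi(1)\le1$ and $\kappa_\xi(u)\to uu^*$ weak* for every $u\in S$.
\end{defn}

\begin{rmk}\label{stable}
Suppose $B\subseteq A$ is amenably regular, $B\subseteq\cT$ is an inclusion with $A\subseteq\cT$, and $\cT$ lies in the $C^*$-algebra generated by $A$ and $B'\cap\cT^{**}$. Then $B\subseteq\cT$ is amenably regular, with the same semigroup and weights. For instance, $B\subseteq\MM_n(A)$ is amenably regular.
\end{rmk}

The next lemma converts the usual forms of amenability into Definition~\ref{amenable}.

\begin{lem}\label{push}
For each weight $\xi=(\xi_i,v_i)$ with $\sum\xi_i^2\le1$ there is a weight $\eta=(\eta_i,v_i)$ such that $\kappa_\eta(1)=\sum\xi_i^2$ and
\[
\sum_{i,j}\xi_i\,c_{ij}\,u\xi_ju^*\le\kappa_\eta(u)\le uu^*
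\]
whenever $u\in S$ and $c_{ij}\le e(v_i,uv_j)$ are projections in $Z$ with $\sum_ic_{ij}\le1$ and $\sum_jc_{ij}\le1$.
\end{lem}

\begin{proof}
Let $\sigma_i=\sum_je(v_i,v_j)\xi_j^2$ and $\eta_i=\xi_i^2\sigma_i^{-1/2}$, read as $0$ where $\sigma_i=0$. Since $\xi_i^2\le\sigma_i$, this is a continuous function on the spectrum of $Z$.

Fix a character $\chi$ of $Z$. The condition $\chi(e(v,w))=1$ is an equivalence relation on $\{v:\chi(vv^*)=1\}$. For each class $K$, the definition of $\eta$ and \eqref{equivariance} give
\begin{gather*}
s_K:=\sum_{v_i\in K}\chi(\eta_i)=\Big(\sum_{v_i\in K}\chi(\xi_i)^2\Big)^{1/2},\\
t_K:=\sum_{uv_j\in K}\chi(u\eta_ju^*)=\Big(\sum_{uv_j\in K}\chi(u\xi_ju^*)^2\Big)^{1/2}.
\end{gather*}
Moreover $\chi(\kappa_\eta(u))=\sum_Ks_Kt_K$. This gives the value of $\kappa_\eta(1)$. The Cauchy--Schwarz inequality within each class gives the lower bound, and across the classes it gives the upper bound.
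\end{proof}

\begin{example}[Twisted groupoids]\label{exG}
Let $\Sigma\to G$ be a twist over a second countable locally compact Hausdorff \'etale groupoid, let $B=C_0(\go)$, and suppose $A=C^*_r(G;\Sigma)$ is nuclear. Every separable nuclear Cartan pair has this form \cite{Ren}. By \cite[Theorem~5.4]{Tak}, $G$ is amenable. So there is a sequence of functions $\theta\in C_c(G)_+$ with $\sum_{r(\gamma')=x}\theta(\gamma')^2\le1$ for all $x\in\go$ and
\begin{equation}\label{reiter}
\sum_{r(\gamma')=r(\gamma)}\theta(\gamma')\theta(\gamma^{-1}\gamma')\to1\quad\text{uniformly for $\gamma$ in compact sets.}
\end{equation}

Let $S$ consist of $1$ and the polar parts $v\in A^{**}$ of the sections in $C_c(G;\Sigma)$ whose open support $U_v$ is a bisection. This is a normalizing semigroup, and $e(v,w)\ge1_{r(U_v\cap U_w)}$. Partition the support of $\theta$ into finitely many Borel sets $K_i\subseteq U_{v_i}$, and let $\xi_i$ be $\theta\circ(r|_{K_i})^{-1}$, extended by zero. With $c_{ij}=1_{r(K_i\cap U_uK_j)}$, the lower bound in Lemma~\ref{push} at $r(\gamma)$, for $\gamma\in U_u$, is the sum in \eqref{reiter}. We obtain weights $\eta$ such that $\kappa_\eta(1)\le1$, $\kappa_\eta(1)\to1$ weak*, and
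\begin{equation}\label{uniform}
\|\kappa_\eta(u)-uu^*\|\to0
\end{equation}
for each of the polar parts $u$. Thus $B\subseteq A$ is amenably regular.

Here $\cP=\{p_x:x\in\go\}$. The algebra $p_xAp_x$ is generated by a projective representation of the amenable group $xGx$, and evaluation at $x$ gives the canonical trace on it. So $p_xAp_x=C^*_r(xGx;\Sigma)$. Translating by a normalizer, we see that $p_xAp_y$ is the corresponding completion of the finitely supported sections over $xGy$, and $a\mapsto p_xap_y$ is restriction to $xGy$.
\end{example}

\begin{example}[Crossed products]\label{exC}
Let a countable group $\Gamma$ act on a separable $C^*$-algebra $B$, and suppose $A=B\rtimes_r\Gamma$ is nuclear. Let $S=\{u_t:t\in\Gamma\}$ be the canonical unitaries. By \cite[Th\'eor\`emes~3.3 and~4.5]{AD}, $B$ is nuclear and there is a net of finitely supported functions $\xi\colon\Gamma\to Z$ with $\sum_t\xi_t^*\xi_t\le1$ and $\sum_t\xi_t^*u_s\xi_{s^{-1}t}u_s^*\to1$ weak* for all $s$. We may replace $\xi$ by $|\xi|$. Lemma~\ref{push}, with $c_{t,t'}=1$ if $t=st'$ and $c_{t,t'}=0$ otherwise, shows that $B\subseteq A$ is amenably regular.

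If $\Lambda\le\Gamma$ is amenable, the same construction with F\o lner sets gives weights $\eta$, with all $v_i$ in $\{u_t:t\in\Lambda\}$, such that $\kappa_\eta(1)=1$ and \eqref{uniform} holds for $u=u_t$, $t\in\Lambda$.

Let $p\le z_x$ and $q\le z_y$ be minimal. Then $pBu_tq=0$ unless $ty=x$. Let $\Gamma_x$ be the stabilizer of $x\in\widehat B$, and identify $z_xA^{**}z_x$ with $\BB(H_x)\mathbin{\bar\otimes}pA^{**}p$. For $t\in\Gamma_x$ we have
\begin{equation}\label{mackey}
z_xu_t=W_t\otimes\delta_t,
\end{equation}
where $W_t\in\BB(H_x)$ is a unitary implementing $t$, and $\delta_t\in pAp$ is a unitary. Both $W$ and $\delta$ are projective representations, and $z_xAz_x\subseteq\BB(H_x)\otimes pAp$. The group $\Gamma_x$ is amenable, as one sees by evaluating the functions $\xi$ at $x$. The composition of $\varphi_p$ with the expectation $A\to B$ gives the canonical trace on $pAp=C^*(\delta_t:t\in\Gamma_x)$. So $pAp$ is a twisted group algebra of $\Gamma_x$.
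\end{example}

\section{Atomic representations}\label{atomic}

\begin{thm}\label{faithful}
If $B\subseteq A$ is amenably regular, then $\|a\|=\sup_{f\in\cF}\|faf\|$ for all $a\in A$.
\end{thm}

For Examples~\ref{exG} and~\ref{exC} themselves this is easy, because there is a faithful conditional expectation. We will need it for algebras $\cT$ as in Remark~\ref{stable}, where we have no such expectation.

We prove the theorem after three lemmas. Represent $A$ faithfully on a separable Hilbert space $H$, and let $A^{**}$ act through the normal extension. Put $P=B''$, which is injective. Put $\cS_0=C^*(P,P')$, and let $\cS$ be the norm closed span of $\cS_0S$. As before $vP'v^*\subseteq P'$ for $v\in S$, so $\cS$ is a $C^*$-algebra containing $A$. The first lemma uses a disintegration argument that goes back to Sakai \cite{Sa}.

\begin{lem}\label{disintegrate}
If $a\in A$ and $za=0$ in $A^{**}$, then $\Theta(a)=0$ for every bounded $B$-bimodule map $\Theta\colon A\to P$.
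\end{lem}

\begin{proof}
Decompose $H=\int^\oplus H_t$ over a maximal abelian subalgebra of $P'$. The identity representation of the separable algebra $C^*(B,\Theta(A))\subseteq P$ decomposes as $\int^\oplus\sigma_t$, and $\sigma_t|_B$ is irreducible for almost every $t$ \cite[8.5.1]{Di}. Fix such a $t$ and a unit vector $\zeta\in H_t$. The associated state of $B$ is $\varphi_p$ for some $p\in\cP$, so $\sigma_t(h_p)\zeta=\zeta$. Hence
\[
\langle\sigma_t(\Theta(a))\zeta,\zeta\rangle=\langle\sigma_t(\Theta(h_p^nah_p^n))\zeta,\zeta\rangle
\]
for all $n$. This tends to $0$ by \eqref{peaknorm}, since $pap=0$.
\end{proof}

\begin{lem}\label{expectation}
There is a conditional expectation $\EE\colon\BB(H)\to P$ that is faithful on $\cS_0$.
\end{lem}

\begin{proof}
Let $P=\int^\oplus P_t$ be the central decomposition. Almost every $P_t$ is a factor generated by a representation of $B$, so $C^*(P_t,P_t')=P_t\otimes P_t'$. Choose a measurable field of faithful normal states $\tau_t$ on $P_t'$. Each $T\in\cS_0$ is the norm limit of a sequence in the span of $PP'$. So $T_t\in P_t\otimes P_t'$ almost everywhere, and
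\[
\EE(T)=\int^\oplus(\id\otimes\tau_t)(T_t)
\]
defines a conditional expectation $\cS_0\to P$. It is faithful, since slicing a minimal tensor product by a faithful state is faithful. As $P$ is injective, $\EE$ extends to $\BB(H)$.
\end{proof}

\begin{lem}\label{fourier}
There is a unital completely positive map $F\colon\cS\to\cS_0$ with $F(Ru)=R\,e(u,1)u$ for $R\in\cS_0$ and $u\in S$. It satisfies $\EE\circ F=\EE|_{\cS}$.
\end{lem}

\begin{proof}
Note that $e(u,1)u\in\cS_0$. For $y\in P'$, the element $c=\EE(yu)$ satisfies $cx=uxu^*c$ for all $x\in P$. Since $P$ is a direct summand of $B^{**}$, Lemma~\ref{kallman} gives $c=e(u,1)c$. Hence $\EE(Ru)=\EE(R\,e(u,1)u)$ for all $R\in\cS_0$. Using $uR_2=(uR_2u^*)u$, we get
\begin{equation}\label{compress}
\EE(R_1RuR_2)=\EE(R_1R\,e(u,1)uR_2)\qquad(R,R_1,R_2\in\cS_0).
\end{equation}
Let $\rho$ be the Stinespring representation of $\EE|_\cS$ on a space containing $H$, and let $H_0$ be the closed span of $\rho(\cS_0)H$. The representation $\rho_0$ of $\cS_0$ on $H_0$ is faithful, by Lemma~\ref{expectation}. By \eqref{compress}, the compression of $\rho(Ru)$ to $H_0$ is $\rho_0(R\,e(u,1)u)$. So we may let $F$ be the compression of $\rho$ followed by $\rho_0^{-1}$.
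\end{proof}

\begin{proof}[Proof of Theorem~\ref{faithful}]
By Lemma~\ref{products}, $a\mapsto za$ is a $*$-homomorphism and $\|za\|=\sup_f\|faf\|$. So it is enough to show that $a=0$ whenever $a\ge0$ and $za=0$.

For $v\in S$, the map $T\mapsto v\EE(v^*Tv)v^*$ is a $B$-bimodule map into $P$. By Lemma~\ref{disintegrate} it kills $a$, so $\EE(v^*av)=0$. Lemmas~\ref{expectation} and~\ref{fourier} give $F(v^*av)=0$. By the Cauchy--Schwarz inequality, $F(v^*aw)=0$ for all $v,w\in S$.

For a weight $\xi$, define a completely positive map on $\cS$ by
\[
\Psi_\xi(T)=\sum_{i,j}\xi_iv_iF(v_i^*Tv_j)v_j^*\xi_j.
\]
We have just seen that $\Psi_\xi(a)=0$. For $R\in\cS_0$ and $u,v,w\in S$ we have $v^*Ruw=(v^*Rv)(v^*uw)$, so by \eqref{equivariance},
\[
vF(v^*Ruw)w^*=R\,\big(v\,e(v^*uw,1)v^*\big)\,uww^*=R\,e(v,uw)\,u.
\]
Thus $\Psi_\xi(Ru)=R\,\kappa_\xi(u)\,u$. Along the net in Definition~\ref{amenable} we have $\|\Psi_\xi\|=\|\Psi_\xi(1)\|\le1$, and hence $\Psi_\xi(T)\to T$ weakly for every $T\in\cS$. Therefore $a=0$.
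\end{proof}

\section{Bimodules}\label{bimodules}

\begin{lem}\label{dilation}
Let $B\subseteq A$ be amenably regular, with $A$ faithfully represented on a Hilbert space, and let $V,W\in B'$ be projections. Let $(M_{p,q})$ be a field such that $\|Vh_p^nah_q^nW\|\to0$ whenever $paq\in M_{p,q}$. Then $\|VaW\|\le d(a)$ for all $a\in A$.
\end{lem}

\begin{proof}
Let $\cT=C^*(A,BV,BW)$. Then $B\subseteq\cT$ is an inclusion, and $V$ and $W$ are multipliers of $\cT$. We view them, along with $A^{**}$, inside $\cT^{**}$. By Remark~\ref{stable}, $B\subseteq\cT$ is amenably regular. So Theorem~\ref{faithful} gives
\[
\|VaW\|=\sup_{f\in\cF}\|V(faf)W\|.
\]
By \eqref{peaknorm} for the inclusion $B\subseteq\cT$, the hypothesis says that $VM_{p,q}W=0$ in $\cT^{**}$. Hence $VM_{f,f}W=0$, and $\|V(faf)W\|\le\dist(faf,M_{f,f})$.
\end{proof}

\begin{thm}[Spectral Theorem for Bimodules]\label{distance}
Let $B\subseteq A$ be amenably regular and let $M\subseteq A$ be a closed $B$-bimodule. Then for every $a\in A$,
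\[
\dist(a,M)=\sup_{f\in\cF}\dist(faf,fMf).
\]
In particular, $a\in M$ if and only if $paq\in pMq$ for all $p,q\in\cP$.
\end{thm}

\begin{proof}
The inequality $\ge$ is clear. Let $\omega\in A^*$ have norm one and vanish on $M$. Write $\omega=\langle\,\cdot\,\xi,\eta\rangle$ for unit vectors $\xi,\eta$ in a faithful representation of $A$. Let $V$ and $W$ be the projections onto $\overline{B\eta}$ and $\overline{B\xi}$. Then $V\eta=\eta$, $W\xi=\xi$, and $VMW=0$ because $M$ is a bimodule.

If $pa'q=pmq$ with $m\in M$, then $\|Vh_p^na'h_q^nW\|\le\|h_p^n(a'-m)h_q^n\|\to0$. So Lemma~\ref{dilation} applies to the field $(pMq)$, and $|\omega(a)|\le\|VaW\|\le d(a)$. The Hahn--Banach theorem finishes the proof.
\end{proof}

\begin{rmk}
Neither part of Definition~\ref{amenable} can be omitted, even for $M=0$. If $B$ is not nuclear, choose a separable unital $E$ such that $A=B\otimes_{\max}E\to B\otimes E$ is not injective. If a nonamenable group $\Gamma$ acts freely on a compact metric space $X$ and preserves a probability measure, then $A=C(X)\rtimes\Gamma\to C(X)\rtimes_r\Gamma$ is not injective. In both cases there is a normalizing semigroup, but the kernel $J$ satisfies $pJq=0$ for all $p,q\in\cP$.
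\end{rmk}

\section{Galois correspondence}\label{SGC}

We can now state the main theorem.

\begin{thm}\label{galois}
Let $A$ be separable and nuclear. Suppose $B\subseteq A$ is either $C_0(\go)\subseteq C^*_r(G;\Sigma)$, as in Example~\ref{exG}, or $B\subseteq B\rtimes_r\Gamma$, as in Example~\ref{exC}. Then $M\mapsto(pMq)_{p,q\in\cP}$ is a lattice isomorphism from the closed $B$-bimodules in $A$ onto the open fields, with inverse
\[
(M_{p,q})\mapsto\{a\in A:paq\in M_{p,q}\text{ for all }p,q\in\cP\}.
\]
A bimodule is a subalgebra if and only if its field satisfies $M_{p,q}M_{q,q'}\subseteq M_{p,q'}$ for all $p,q,q'$. The $C^*$-algebras $C$ with $B\subseteq C\subseteq A$ correspond exactly to the wide open $C^*$-subcategories.
\end{thm}

After Theorem~\ref{distance}, the work lies in showing that every open field comes from a bimodule. Openness controls $d_0$, that is, one matrix entry at a time, and we must first control $d$. Throughout this section $B\subseteq A$ is as in the theorem and $(M_{p,q})$ is a field.

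Each $u\in S$ acts on $\widehat B$ as a partial bijection, by $uz_yu^*=z_{uy}$. Put
\[
d_u(a)=\sup\{\dist(faf',M_{f,f'}):y\in\widehat B,\ f,f'\in\cF,\ f\le uz_yu^*,\ f'\le z_y\}.
\]

\begin{lem}\label{schur}
Let $a\in A$ in the groupoid case. In the crossed product case, let $a\in B\rtimes_r\Lambda$ for an amenable subgroup $\Lambda\le\Gamma$. For each $\eps>0$ there is a finite set $S_0\subseteq S$, contained in $\{u_t:t\in\Lambda\}$ in the second case, such that
\[
d(bab')\le\eps+\sum_{u\in S_0}d_u(bab')
\]
for all contractions $b,b'\in B$.
\end{lem}

\begin{proof}
Let $\eta=(\eta_i,v_i)$ run through the weights that satisfy \eqref{uniform} in Example~\ref{exG} or~\ref{exC}. Write $\eta_iz_x=\eta_i(x)z_x$. For $x,y\in\widehat B$ put
\[
\zeta_x=\sum_i\eta_i(x)1_{\{v_i^*x\}}\in\ell^2(\widehat B),\qquad k(x,y)=\langle\zeta_x,\zeta_y\rangle.
\]
Automorphisms of $\BB(H_x)$ are inner, so $z_x\le e(v,w)$ if and only if $v^*x$ and $w^*x$ are defined and equal. Hence $\kappa_\eta(u)z_{uy}=k(uy,y)z_{uy}$. In particular $k$ is a positive definite kernel with $k(x,x)\le1$. So
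\[
K(T)=\sum_{x,y}k(x,y)z_xTz_y
\]
is a contractive $B$-bimodule map on $zA^{**}$. It satisfies $K(zcu)=zc\,\kappa_\eta(u)u$ for $c\in B$ and $u\in S$. By \eqref{uniform}, we can choose $\eta$ with $\|K(za)-za\|\le\eps$. The same bound then holds for $a'=bab'$.

Let $S_0=\{v_iv_j^*\}$. The support of $k$ is a disjoint union of sets $\Delta_u\subseteq\{(uy,y)\}$, for $u\in S_0$. For $f\in\cF$, the part of $fK(za')f$ supported on $\Delta_u$ is a block matrix with at most one block $k(uy,y)fz_{uy}a'z_yf$ in each row and column. So its distance to $M_{f,f}$ is at most $d_u(a')$. Summing over $u$ gives the result.
\end{proof}

When $B$ is commutative we have $d_u\le d_0$, and Lemma~\ref{schur} is all we need. In general the blocks are arbitrarily large matrices, and we use nuclearity once more.

\begin{lem}\label{blocks}
Let $A=B\rtimes_r\Gamma$, let $\Lambda\le\Gamma$ be amenable, and let $a\in u_s(B\rtimes_r\Lambda)$ for some $s\in\Gamma$. If $g,h\in B$ are positive contractions with $d_0(g^nah^n)\to0$, then $d(g^nah^n)\to0$.
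\end{lem}

\begin{proof}
For $t\in\Gamma$ we may replace $a$ by $u_t^*a$, $g$ by $u_t^*gu_t$, and $M_{p,q}$ by $u_t^*M_{u_tpu_t^*,q}$. This does not change $d_0(g^nah^n)$ or $d(g^nah^n)$, and it turns $d_{u_t}$ into $d_1$. So we may assume $a\in B\rtimes_r\Lambda$. By Lemma~\ref{schur} and a further translation by an element of $\Lambda$, it suffices to show that $d_1(g^nah^n)\to0$.

Take any $x_n\in\widehat B$, any $f_n\in\cF$ with $f_n\le z_{x_n}$, and any functionals $\psi_n$ of norm at most one on $f_nAf_n$ that vanish on $M_{f_n,f_n}$. We must show that $\lim_\cU\psi_n(f_ng^nah^nf_n)=0$ for every free ultrafilter $\cU$.

Pick $p_n\in\cP$ under $z_{x_n}$, and write $H_n=H_{x_n}$, $E_n=p_nAp_n$ and $Y_n=M_{p_n,p_n}$. In the notation of Example~\ref{exC},
\[
f_nAf_n=\BB(f_nH_n)\otimes E_n,\qquad M_{f_n,f_n}=\BB(f_nH_n)\otimes Y_n.
\]
Form the norm ultraproducts $Y=\prod_\cU Y_n\subseteq E=\prod_\cU E_n$. Let $L$ be the subgroup of those $t\in\Lambda$ that fix $x_n$ for $\cU$-almost all $n$. Let $Q\subseteq\prod_\cU\BB(H_n)$ be generated by the image of $B$ and the unitaries $W_t$, $t\in L$, given by \eqref{mackey}. Then $Q$ is a quotient of a twisted crossed product of the unitization of $B$ by the amenable group $L$. So $Q$ is nuclear, and multiplication gives a $*$-homomorphism
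\[
\mu\colon Q\otimes E\to\prod\nolimits_\cU\big(\BB(H_n)\otimes E_n\big).
\]
There is $\tilde a\in Q\otimes E$ with $\mu(\tilde a)=(z_{x_n}az_{x_n})_n$. Indeed, the range of $\mu$ is closed, and for $a=bu_t$ with $t\in\Lambda$ we can take $bW_t\otimes\delta_t$ if $t\in L$, and $0$ otherwise.

Let $\bar g$ and $\bar h$ be the strong limits of $g^m$ and $h^m$ in $Q^{**}$, and put $T=\bar g\tilde a\bar h\in Q^{**}\otimes E$. We claim that
\begin{equation}\label{slices}
(\phi\otimes\id)(T)\in Y\qquad(\phi\in Q^*).
\end{equation}
If $\phi=\lim_\cU\langle\,\cdot\,\xi_n,\eta_n\rangle$ for unit vectors $\xi_n,\eta_n\in H_n$, then the definition of $d_0$ gives
\[
\dist\big((\phi\otimes\id)(g^m\tilde ah^m),Y\big)\le d_0(g^mah^m).
\]
These functionals norm $Q$, so their convex hull is weak* dense in the unit ball of $Q^*$. Slicing a fixed element is weak*-to-norm continuous on that ball. Hence the inequality holds whenever $\|\phi\|\le1$. Applying it to $\phi(\bar g\cdot\bar h)$ and letting $m\to\infty$ gives \eqref{slices}.

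Now define a functional on $Q\otimes E$ by $\omega(R)=\lim_\cU\psi_n(f_ng^n\mu(R)_nh^nf_n)$. It vanishes on $Q\odot Y$, and $\omega=\omega(g\cdot h)$ as in Lemma~\ref{peak}. Since $Q^{**}$ is semidiscrete, $\omega$ extends to a bounded functional on $Q^{**}\otimes E$ that is normal in the first variable. The extension vanishes on $Q^{**}\odot Y$, and $\omega(\tilde a)=\omega(T)$. Choose normal finite rank complete contractions $\theta_\lambda$ on $Q^{**}$ that converge to the identity pointwise weak*. By \eqref{slices}, $(\theta_\lambda\otimes\id)(T)\in Q^{**}\odot Y$. Therefore
\[
\lim_\cU\psi_n(f_ng^nah^nf_n)=\omega(T)=\lim_\lambda\omega\big((\theta_\lambda\otimes\id)(T)\big)=0.\qedhere
\]
\end{proof}

\begin{prop}\label{local}
If the field is open and $paq\in M_{p,q}$, then $d(h_p^nah_q^n)\to0$.
\end{prop}

\begin{proof}
In the groupoid case, combine Lemma~\ref{open}(2) with Lemma~\ref{schur}. In the crossed product case, let $p\le z_x$ and $q\le z_y$. If $x\notin\Gamma y$, then $paq=0$ and we use \eqref{peaknorm}. Otherwise $x=sy$ for some $s$. Let $E_y$ be the canonical expectation of $A$ onto $B\rtimes_r\Gamma_y$, and put $a'=u_sE_y(u_s^*a)$. Then $pa'q=paq$, so $\|h_p^n(a-a')h_q^n\|\to0$. Since $\Gamma_y$ is amenable, Lemmas~\ref{open}(2) and~\ref{blocks} apply to $a'$.
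\end{proof}

\begin{lem}\label{duality}
Suppose the field is open. If $\omega\in A^*$ is continuous for $d$, then $|\omega(a)|\le\|\omega\|\,d(a)$ for all $a\in A$.
\end{lem}

\begin{proof}
Assume that $\|\omega\|=1$ and $|\omega(a)|\le R\,d(a)$ for all $a$. We first find contractive positive functionals $\alpha,\beta$ on $A$ with
\begin{equation}\label{factor}
|\omega(b^*ac)|\le R\,d(a)\,\alpha(b^*b)^{1/2}\beta(c^*c)^{1/2}\qquad(a\in A,\ b,c\in B).
\end{equation}
Consider the functionals $\psi$ of norm at most one on $A^{**}$, not necessarily normal, such that $\psi=\psi(f\cdot f)$ and $\psi(M_{f,f})=0$ for some $f\in\cF$. They form an absolutely convex set, and $d(a)=\sup_\psi|\psi(a)|$. By the bipolar theorem, $\omega/R$ is a weak* limit of their restrictions to $A$.

Write such a $\psi$ as a coefficient of a representation of $A^{**}$ with vectors of norm at most one. The two vector functionals $\alpha_\psi,\beta_\psi$ satisfy $|\psi(b^*Tc)|\le\|T\|\alpha_\psi(b^*b)^{1/2}\beta_\psi(c^*c)^{1/2}$. Given $b$ and $c$, choose $f'\in\cF$ with $f'bf=bf$ and $f'cf=cf$. Then $\psi(b^*ac)=\psi(b^*(f'af'-m)c)$ for every $m\in M_{f',f'}$. So $\psi$ satisfies \eqref{factor} with constant $1$. Passing to weak* limits along a subnet gives \eqref{factor} for $\omega$.

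Write $\omega=\langle\sigma(\cdot)\xi_0,\eta_0\rangle$ with $\sigma$ faithful and $\xi_0,\eta_0$ unit vectors. Add to $\sigma$ the GNS representations of $\alpha$ and $\beta$, with cyclic vectors $\zeta_\alpha$ and $\zeta_\beta$. For $\eps>0$ put $\xi=\xi_0+\eps\zeta_\beta$ and $\eta=\eta_0+\eps\zeta_\alpha$. Then $\omega=\langle\,\cdot\,\xi,\eta\rangle$, and by \eqref{factor},
\[
|\langle ac\xi,b\eta\rangle|\le R\eps^{-2}d(a)\|c\xi\|\|b\eta\|.
\]
So the projections $V$ and $W$ onto $\overline{B\eta}$ and $\overline{B\xi}$ satisfy $\|VaW\|\le R\eps^{-2}d(a)$. By Proposition~\ref{local} the hypothesis of Lemma~\ref{dilation} holds, and that lemma improves the bound to $\|VaW\|\le d(a)$. Hence $|\omega(a)|\le(1+\eps^2)d(a)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{galois}]
By Lemma~\ref{open} and Theorem~\ref{distance}, a closed bimodule has an open field and is recovered from it by the stated formula.

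Conversely, let $(M_{p,q})$ be an open field, and let $M$ be the set of $a\in A$ with $paq\in M_{p,q}$ for all $p,q$. This is a closed $B$-bimodule, and it is the kernel of $d$. We claim that
\begin{equation}\label{quotient}
\dist(a,M)\le d(a)\qquad(a\in A).
\end{equation}
By Lemma~\ref{duality} and the Hahn--Banach separation theorem for the seminorm $d$, each $a$ lies in the $d$-closure of the norm ball of radius $d(a)$. Given $\eps>0$, we can therefore choose $a_0,a_1,\ldots\in A$ inductively so that $\|a_0\|\le d(a)$, $\|a_n\|\le2^{-n}\eps$ for $n\ge1$, and $d(a-a_0-\dots-a_n)\le2^{-n-1}\eps$. Then $a-\sum a_n\in M$, which proves \eqref{quotient}.

Any element of $M_{p,q}$ has the form $paq=p(h_p^nah_q^n)q$. By \eqref{quotient} and Proposition~\ref{local}, $\dist(h_p^nah_q^n,M)\to0$. As $pMq$ is closed, $paq\in pMq$. So $M$ has the given field. The two maps are mutually inverse and preserve order, so they are lattice isomorphisms.

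If $M$ is a subalgebra, its field is closed under products by Lemma~\ref{products}. Conversely, suppose the field is closed under products, and let $a,a'\in M$. Then $pafa'q\in M_{p,q}$ for every $f\in\cF$, and $pafa'q\to paa'q$ in norm by Lemma~\ref{products}. So $aa'\in M$. Finally, $M^*$ has the field $(M_{q,p}^*)$, and $B\subseteq M$ if and only if $p\in M_{p,p}$ for all $p$.
\end{proof}

The theorem shows exactly where the subgroupoids sit in the lattice.

\begin{corollary}\label{cartan}
Let $B=C_0(\go)\subseteq C^*_r(G;\Sigma)$ be a separable nuclear Cartan pair, and let $C$ be an intermediate $C^*$-algebra. Then $B$ is Cartan in $C$ if and only if each $p_xCp_y$ is the closed span of sections supported at single points of $xGy$.
\end{corollary}

\begin{proof}
By \cite[Theorem~3.3]{BEFPR}, $B$ is Cartan in $C$ if and only if $C=C^*_r(H;\Sigma|_H)$ for a wide open subgroupoid $H$. Such an algebra has the stated property. Conversely, suppose $C$ has the property, and let $H$ be the union of the open supports of its elements. Then $p_xCp_y$ is the closed span of the sections supported at points of $xHy$. So $H$ is a wide open subgroupoid, and $C$ has the same field as $C^*_r(H;\Sigma|_H)$.
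\end{proof}

\begin{example}
Let $\ZZ$ act on the closed unit disk $X$ by an irrational rotation. This is the action used in \cite[Section~5]{BEFPR} to exhibit an intermediate algebra that is not Cartan. We can now list all of the intermediate algebras. The isotropy algebra at $0$ is $C(\TT)$, and the action is free elsewhere. So a wide $C^*$-subcategory is a pair $(H,E)$, where $H$ is a wide subgroupoid of $\ZZ\times(X\setminus\{0\})$ and $E\subseteq C(\TT)$ is a unital $C^*$-subalgebra. Elements of $A$ vanish at infinity on $\ZZ\times X$. It follows that $(H,E)$ is open exactly when
\begin{enumerate}
\item $H$ is open, and
\item if some function in $E$ has a nonzero $n$th Fourier coefficient, then $(n,x)\in H$ for all $x\ne0$ in a neighborhood of $0$.
\end{enumerate}
\end{example}

\begin{example}
Let an amenable group $\Gamma$ act trivially on a nuclear algebra $B$. A wide $C^*$-subcategory assigns a unital $C^*$-subalgebra $E_x\subseteq C^*(\Gamma)$ to each $x\in\widehat B$. It is open when $x\mapsto\dist(c,E_x)$ is upper semicontinuous on $\widehat B$ for each $c\in C^*(\Gamma)$. If $B$ is simple this forces $E_x$ to be constant, and we recover the splitting theorem of \cite{Za,Zs} for $B\otimes C^*(\Gamma)$.
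\end{example}

\begin{example}\label{anyE}
In the groupoid case, fix $x\in\go$ and any unital $C^*$-subalgebra $E\subseteq C^*_r(xGx;\Sigma)$. Put $M_{x,x}=E$. For $y,y'\ne x$ put $M_{x,y}=M_{y,x}=0$ and $M_{y,y'}=p_yAp_{y'}$. This is a wide $C^*$-subcategory. Upper semicontinuity is trivial at $(y,y')$. At $(x,y)$ and $(y,x)$ it follows from the openness of the zero field. At $(x,x)$ it holds because, for $a\in A$ and $\eps>0$, only finitely many $y$ have $\|p_xap_y\|+\|p_yap_x\|\ge\eps$. So there is an intermediate $C^*$-algebra $C$ with $p_xCp_x=E$.
\end{example}

\section{Nuclear intermediate subalgebras}\label{SN}

An intermediate algebra need not be spanned by normalizers or be the range of a conditional expectation. The distance formula still lets us decide whether it is nuclear. The idea of testing this by solving matrix inequalities in a subalgebra is close to Kavruk's characterization of the weak expectation property \cite{Kav}.

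\begin{thm}\label{nuclear}
Let $B\subseteq A$ be amenably regular with $A$ nuclear, and let $C$ be an intermediate $C^*$-algebra. Then $C$ is nuclear if and only if $pCp$ is nuclear for every $p\in\cP$.
\end{thm}

\begin{proof}
If $\psi\in(pCp)^*$, then $\omega=\psi(p\cdot p)\in C^*$ satisfies $\omega=\omega(h_p\cdot h_p)$, so its normal extension agrees with $\psi$ on $pCp$. Thus $(pCp)^{**}=pC^{**}p$. If $C$ is nuclear then this is injective, and $pCp$ is nuclear.

For the converse we may assume $B$ is unital. Indeed, if we adjoin a new unit $\tilde1$, we can add $\tilde1$ to $S$ and the pair $(\tilde1-1,\tilde1)$ to each weight, and the only new algebra $pCp$ is $\CC$.

Let $f=\sum p_i\in\cF$. The corners $p_iCp_i$ of $fCf$ are nuclear, so $fCf$ is nuclear. By Arveson's extension theorem, there are completely positive contractions $fAf\to fCf$ that converge to the identity pointwise on $fCf$. Let $X\subseteq\MM_N$ be a subspace and let $x\in\MM_N(C)$. Applying these maps gives
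\[
\dist(fxf,X\otimes fCf)\le\dist(fxf,X\otimes fAf)\le\dist(x,X\otimes A).
\]
Now $X\otimes C$ is a closed $B$-bimodule in $\MM_N(A)$. So Theorem~\ref{distance} and Remark~\ref{stable} give
\begin{equation}\label{transfer}
\dist(x,X\otimes C)=\dist(x,X\otimes A).
\end{equation}

Let $c_0=1,c_1,\dots,c_k\in C$ be selfadjoint and let $\eps>0$. Choose unital completely positive maps $\phi\colon A\to\MM_n$ and $\psi\colon\MM_n\to A$ with $\|\psi(\phi(c_l))-c_l\|\le\eps$ for all $l$. For $y\in\MM_n(A)$ put $\psi_y([m_{ij}])=\sum m_{ij}y_{ij}$ and
\[
T(y)=(1-y/n)\oplus\bigoplus_{l=0}^k\eps^{-1}\big(c_l-\psi_y(\phi(c_l))\big).
\]
The Choi matrix $y$ of $\psi$ satisfies $0\le y\le n$ and $\psi_y=\psi$, so $\|T(y)\|\le1$. Note that $T(y)=x-(T_0\otimes\id)(y)$ for a fixed $x\in\MM_N(C)$ and a linear map $T_0\colon\MM_n\to\MM_N$. By \eqref{transfer} with $X=T_0(\MM_n)$, for each $\delta>0$ there is $y'\in\MM_n(C)$ with $\|T(y')\|\le1+\delta$.

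Since $T$ is affine and preserves adjoints, we may take $y'$ selfadjoint. Then $y''=y'+n\delta$ is positive, so $\psi_{y''}\colon\MM_n\to C$ is completely positive. For small $\delta$ we have $\|\psi_{y''}(\phi(c_l))-c_l\|\le2\eps$ for all $l$. Taking $l=0$ gives $\|\psi_{y''}\|\le1+2\eps$. Hence $C$ is nuclear.
\end{proof}

\begin{corollary}\label{typeI}
\begin{enumerate}
\item Let $C^*_r(G;\Sigma)$ be nuclear, as in Example~\ref{exG}. Every $C^*$-algebra between $C_0(\go)$ and $C^*_r(G;\Sigma)$ is nuclear if and only if $C^*_r(xGx;\Sigma)$ is of type~I for every $x\in\go$.
\item For every automorphism of a separable nuclear $C^*$-algebra $B$, every $C^*$-algebra between $B$ and $B\rtimes\ZZ$ is nuclear.
\end{enumerate}
\end{corollary}

\begin{proof}
Subalgebras of type~I algebras are of type~I, and hence nuclear. So Theorem~\ref{nuclear} gives the ``if'' direction of (1). It also gives (2), where each $pAp$ is $\CC$ or $C(\TT)$.

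If $C^*_r(xGx;\Sigma)$ is not of type~I, then it has a non-nuclear $C^*$-subalgebra $E$ by Blackadar's theorem \cite{Bl}. We may assume that $E$ contains the unit. The algebra $C$ of Example~\ref{anyE} is then not nuclear, by Theorem~\ref{nuclear}.
\end{proof}

\end{document}
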